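\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=27mm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\allowdisplaybreaks

\begin{document}
\title[Borel summation of the Boutroux ansatz]{Borel summation of the Boutroux ansatz for the degenerate third Painlev\'e transcendents}
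\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe every solution of the degenerate third Painlev\'e equation near infinity, in every direction. Between two critical rays, the elliptic asymptotic formula for a generic solution is the first term of a Borel summable series whose sum is exactly the solution. In particular its error is of the precise order $1/x$, uniformly in sectors and without removing the poles. A second exact representation, containing Gamma functions, holds in a full sector around each critical ray and also covers the non-generic solutions.

\medskip\noindent
2020 {\it Mathematics Subject Classification.} 34M55, 34M56, 34M30, 34M60, 33E05.

\noindent
{\it Key words and phrases.} Degenerate third Painlev\'e equation; Boutroux ansatz; Borel summation; isomonodromy deformation; WKB analysis.
\end{abstract}
\maketitle

\section{Introduction}\label{sc1}

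The degenerate third Painlev\'e equation $P_{\mathrm{III}}(D_7)$ can be written as
\begin{equation}\label{P}
y''=\frac{(y')^2}{y}-\frac{y'}{x}-2y^2+\frac{3a}{x}+\frac1y,\qquad a\in\C .
\end{equation}
Its solutions are meromorphic on the universal covering of $\C\setminus\{0\}$ \cite{GLS}. Their behaviour along the critical rays $\arg x\in(\pi/3)\Z$ was found by Kitaev and Vartanian \cite{KV1}, \cite{KV2}; higher terms and truncated solutions are studied in \cite{KV3}, \cite{K25}, \cite{V}. For the other directions Shimomura \cite{S} established the ansatz of Boutroux \cite{Bo}. In a strip of bounded width around a fixed ray, with discs around the poles removed, a solution with generic monodromy data is a Weierstrass function whose phase has an error $O(x^{-\delta})$. His proof allows $\delta<2/9$.

More is known for other Painlev\'e equations. Shimomura obtained the error bound $O(x^{-1})$ in strips for $P_{\mathrm I}$ and $P_{\mathrm V}$ \cite{S1}, \cite{S5}, and for the global leading-order asymptotics of $P_{\mathrm{II}}$ see \cite{Ka}, \cite{IK}. Kitaev \cite{K25}, who constructs formal expansions for \eqref{P}, points out the lack of any complete asymptotic expansion of elliptic type. Borel summability is known for zero-parameter solutions (see \cite{AMNO}, \cite{Six}), whereas it is an assumption in the work \cite{I}, \cite{IT} on two-parameter $\tau$-functions of $P_{\mathrm I}$.

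This paper improves the main theorems of \cite{S} in three respects. First, the elliptic formula is completed to a Borel summable series whose sum equals the solution, poles included (Theorem \ref{thmA}). This gives the optimal error bound, uniformly in sectors (Corollary \ref{corA}). Second, an exact representation of the same kind holds across the critical rays (Theorem \ref{thmB}). Third, no genericity is needed: the two representations cover all solutions in all directions, and the hypothesis of \cite{S} is necessary for elliptic behaviour (Theorem \ref{thmC}).

We use \eqref{P} in the equivalent form
\begin{equation}\label{sys}
y'=i(1-2y^2v)+\frac{1+3ia}{x}\,y,\qquad
v'=-i(1-2yv^2)-\frac{2+3ia}{x}\,v .
\end{equation}
With $\alpha=1/2+ia$, the linear system of \cite{S} then reads
\begin{equation}\label{lin}
\frac{d\Psi}{d\lambda}=\Bigl(\frac{ix}{3}B-\frac{\alpha}{\lambda}\sigma_3\Bigr)\Psi,\qquad
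B=\begin{pmatrix}-\lambda+2yv\lambda^{-1}&2(\lambda^{-2}-y)\\ 2(\lambda^{-2}-v)&\lambda-2yv\lambda^{-1}\end{pmatrix}.
\end{equation}
The eigenvalues of $B$ are $\mu=\pm\lambda w$, where
\begin{equation}\label{curve}
w^2=4z^3-Az^2+1,\qquad z=\lambda^{-2},\qquad A=4(y+v-y^2v^2).
\end{equation}

The results are stated in Section \ref{sc2}, and Section \ref{sc3} collects facts on the monodromy data. In Sections \ref{sc4} and \ref{sc5} we expand the connection matrix of \eqref{lin}, as a function of $(y,v)$, in a sector of the $x$-plane of opening greater than $\pi$. Section \ref{sc6} does the same near a degenerate curve \eqref{curve}. In Section \ref{sc7} we invert these expansions. Section \ref{sc8}, which is independent of the others, supplies the required properties of the periods.

Several ideas are borrowed. Obtaining a solution by inverting the asymptotics of the direct monodromy problem is Kitaev's scheme \cite{K94}, also used in \cite{S}. Evaluating Wronskians of recessive solutions along WKB trajectories follows \cite{GMN}, \cite{BM}. Gamma factors at a double turning point are classical (see \cite{DDP}); here they are obtained from the zero divisors of the monodromy data, without parabolic cylinder functions.

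We use the following notation:

(1) $\sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$;

(2) $\theta=\arg x$, $\rho=e^{2\pi i/3}$, $z_0=2^{-1/3}$, $A_0=6z_0$ and $\kappa_0=\sqrt{A_0}=2^{1/3}3^{1/2}$;

(3) the parameter $a$ is fixed, and all constants may depend on it.

\section{Main results}\label{sc2}

\subsection{Monodromy data}
System \eqref{lin} has unique matrix solutions
\begin{align*}
Y^0=(\chi_1,\chi_2)&=\tfrac{i}{\sqrt2}(\sigma_1+\sigma_3+O(\lambda))e^{-(2ix/3)\lambda^{-1}\sigma_3},
&&\lambda\to0,\quad |\arg\lambda-\theta|<\pi,\\
Y^\infty=(\psi_1,\psi_2)&=(I+O(\lambda^{-1}))\lambda^{-\alpha\sigma_3}e^{-(ix/6)\lambda^2\sigma_3},
&&\lambda\to\infty,\quad |\arg\lambda+\tfrac\theta2|<\tfrac\pi2 .
\end{align*}
The columns $\chi_1,\psi_2$ are recessive in the halves of these sectors with the larger values of $\arg\lambda$, and $\chi_2,\psi_1$ in the other halves. Define $G=(g_{ij})\in SL_2(\C)$ by $Y^\infty=Y^0G$, so that
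\begin{equation}\label{wr}
g_{1j}=\det(\psi_j,\chi_2),\qquad g_{2j}=\det(\chi_1,\psi_j).
\end{equation}
Along a solution of \eqref{sys}, $G$ equals the constant connection matrix of \cite{KV1}, \cite{S} multiplied on the right by a diagonal matrix. Hence the vanishing of an entry is a property of the solution. If $g_{11}g_{22}\ne0$, the numbers
\begin{equation}\label{XX}
X=g_{11}g_{22},\quad X_+=g_{12}/g_{22},\quad X_-=g_{21}/g_{11},\qquad X_+X_-=1-1/X,
\end{equation}
are independent of $x$. We call the substitution
\begin{equation}\label{rot}
\tilde x=e^{-\pi i/3}x,\qquad(\tilde y,\tilde v)=\rho\,(v,y),\qquad\tilde a=i-a
\end{equation}
the \emph{rotation}. It preserves \eqref{sys}, and its effect on $G$ is given in Proposition \ref{proprot}.

\subsection{Elliptic curve and Boutroux equations}
Let $\wp,\zeta,\sigma$ be the Weierstrass functions with $g_2=A^2/12$ and $g_3=A^3/216-1$, and put $\cP(u)=\cP(u;A)=\wp(u)+A/12$. Then $(z,w)=(\cP(u),\wp'(u))$ uniformises \eqref{curve}. For $A$ in the slit plane $D=\C\setminus\bigcup_j\rho^j[A_0,\infty)$ set
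\[
k_j=\int_0^{\rho^j\infty}\frac{dz}{w_j}\qquad(j=0,\pm1),
\]
where $w_j$ is the root of $4z^3-Az^2+1$ with positive real part on the ray of integration. The numbers
\[
\omega_\ba=k_1-k_{-1},\qquad\omega_\bb=k_{-1}-k_0
\]
form a basis of the period lattice (Lemma \ref{lemper}). For $\bc=\ba,\bb$ put
\begin{equation}\label{JJ}
\eta_\bc=\zeta(u+\omega_\bc)-\zeta(u),\qquad
\cJ_\bc=\int_\bc\frac{w\,dz}{z^2}=-6\eta_\bc-\frac A2\omega_\bc .
\end{equation}
We quote the following from \cite[Section 8]{S}. For $0\le\phi\le\pi/3$ there is a unique $A_\phi$ for which all periods of $e^{i\phi}w\,dz/z^2$ are real (the Boutroux equations). It depends continuously on $\phi$ and runs from $A_0$ to $\rho^{-1}A_0$, and the curve is non-degenerate for $0<\phi<\pi/3$. For these $\phi$ we have $A_\phi\in D$ (Lemma \ref{lemB}).

Near $A=A_0$ we use the nome $q$ in place of $A$. With the Eisenstein series $E_4=1+240q+\cdots$ and $E_6=1-504q-\cdots$, put for small $q$
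\begin{equation}\label{kappa}
\kappa(q)=\sqrt6\,(E_4^{3/2}+E_6)^{-1/6}=\kappa_0(1+12q+\cdots),\qquad A(q)=\kappa^2E_4^{1/2}.
\end{equation}
For $q=PQ$ define
\[
\cT(P,Q)=\frac{A+\kappa^2}{12}+\kappa^2\sum_{n\ge0}\Bigl(\frac{q^nP}{(1-q^nP)^2}+\frac{q^nQ}{(1-q^nQ)^2}-\frac{2q^{n+1}}{(1-q^{n+1})^2}\Bigr).
\]
If $q\neq0$ and $P=e^{-\kappa u}$, this is the classical $q$-expansion of $\cP(u;A(q))$. Let $c(q)$ be the holomorphic solution of $\cT(-c,-q/c)=0$ with $c(0)=2-\sqrt3$. Finally set
\begin{equation}\label{Theta}
N=ix\kappa'(q),\qquad\nu=qN,\qquad\Theta=i\kappa x+\nu\log N-\nu-ia\log c,
\end{equation}
where $\log N=\log x+\pi i/2+\log\kappa'$, and $\log\kappa'$, $\log c$ are real at $q=0$.

\subsection{Symbols and Borel sums}
A function $F(p,x)$, $p\in\C^d$, is a \emph{symbol} at $(p_0,\theta_0)$ if it is holomorphic for $p$ near $p_0$, $\theta$ near $\theta_0$ and $|x|$ large, and satisfies there
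\begin{equation}\label{gev}
\Bigl|F(p,x)-\sum_{n<M}F_n(p)x^{-n}\Bigr|\le C^{M+1}M!\,|x|^{-M}\qquad(M=0,1,2,\dots)
\end{equation}
with holomorphic $F_n$. We call $F_0$ its leading term. A symbol on a set is a symbol at each point of the set; the estimates are then uniform on compact subsets. A function with values in $\PP$ is called a symbol if locally $F$ or $1/F$ is one.

We use two standard facts on Gevrey asymptotics with values in a Banach space \cite{Ba}.

(S1) Symbols are preserved by sums, products, the map $F\mapsto x(F-F_0)$, differentiation and integration in $p$, translation of $x$, and substitution of a symbol for $p$. An equation between symbols whose leading term has a non-degenerate root has a symbol as a root. Indeed, by the Borel--Ritt and Ramis--Sibuya theorems, \eqref{gev} means locally that $F$ belongs to a finite family of bounded holomorphic functions, on sectors covering a neighbourhood of $x=\infty$, with exponentially small differences. Each of the operations preserves this property.

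(S2) (Watson's theorem.) If $F$ is a symbol on $\mathcal K\times[\phi-\pi/2,\phi+\pi/2]$ with $\mathcal K$ compact, then $F$ is the \emph{Borel sum} of its expansion:
\[
F(p,x)=F_0(p)+\int_0^{e^{-i\phi}\infty}e^{-xs}\sum_{n\ge0}F_{n+1}(p)\frac{s^n}{n!}\,ds\qquad(p\in\mathcal K,\ \re(xe^{-i\phi})\text{ large}).
\]
The series converges near $s=0$ and is continued analytically along the ray. For a $\PP$-valued symbol, (S2) is applied to $1/F$ near the poles of $F_0$.

\subsection{Main theorems}
The symbols in the following theorems depend on $a$ only, and not on the solution.

\begin{thm}\label{thmA}
There is a pair $\cF(A,u,b;x)$ of $\PP$-valued symbols on the set
\[
A=A_\phi,\quad0<\phi<\pi/3,\quad(u,b)\in\C^2,\quad|\theta-\phi|<\pi,
\]
with leading term $(\cP(u),\cP(u-k_0))$, having the following property. Let $(y,v)$ be a solution of \eqref{sys} with $g_{11}g_{12}g_{22}\ne0$, and let $\varepsilon,K>0$. If $R$ is large and
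\begin{equation}\label{dom}
x=te^{i\phi},\qquad\varepsilon\le\phi\le\pi/3-\varepsilon,\qquad\re t>R,\qquad|\im t|\le K,
\end{equation}
then
\begin{equation}\label{exA}
(y(x),v(x))=\cF(A_\phi,u,b;x).
\end{equation}
Here $(u,b)$ is the solution, bounded on \eqref{dom}, of the linear equations
\begin{equation}\label{ub}
\begin{aligned}
\eta_\ba(u+iak_{-1})-\omega_\ba b&=\Log\bigl(-Xe^{-ix\cJ_\ba/6}\bigr),\\
\eta_\bb(u+iak_{-1})-\omega_\bb b&=\Log\bigl(ie^{-\pi a}X_+e^{-ix\cJ_\bb/6}\bigr),
\end{aligned}
\end{equation}
in which $A=A_\phi$ and $\Log$ is the principal value.
\end{thm}

By (S2), $y(x)$ is thus obtained exactly by taking the Borel sum of a power series in $1/x$ with $(u,b)$ fixed, and then inserting \eqref{ub}. By \eqref{gev}, truncation after about $|x|/C$ terms leaves an exponentially small error. The choice $\phi=\arg x$ is allowed in \eqref{dom}.

\begin{cor}\label{corA}
Under the same hypothesis put, with $A=A_\phi$,
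\begin{equation}\label{phase}
-ix_0=\frac{i}{2\pi}\Bigl(\omega_\ba\log\frac{ig_{12}}{g_{22}}-\omega_\bb\log(-g_{11}g_{22})\Bigr)-\frac{ia}{2}(k_1+k_{-1}).
\end{equation}
The chordal distance between $y(x)$ and $\wp(i(x-x_0))+A_\phi/12$ is $O(1/x)$, uniformly on \eqref{dom}. This order is exact: for fixed $\phi$, the maximum of the distance over any disc of fixed radius centred at a far point $x$ of the strip is at least a positive constant times $1/|x|$.
\end{cor}

\begin{rem}\label{remphase}
In the conventions of \cite{S} we read $\Omega_\ba=\omega_\ba$, $\Omega_\bb=\omega_\bb$ and $\Omega_0=k_1$. The phase in Theorem 2.1 of the arXiv version of \cite{S} then differs from \eqref{phase} by $(1-2ia)\omega_\ba/4$. We do not use that theorem. Example \ref{ex1} checks our constants against \cite{KV1}.
\end{rem}

Near the critical ray, \eqref{ub} is replaced by the following equations for $(P,Q)$, in which $N,\nu,\Theta$ are given by \eqref{Theta} with $q=PQ$:
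\begin{equation}\label{gam}
X=e^{-2\pi i\nu},\qquad
X_+=-i\sqrt{2\pi N}\,\frac{Pe^{\Theta}}{\Gamma(1+\nu)},\qquad
X_-=\sqrt{2\pi N}\,\frac{Qe^{\pi i\nu-\Theta}}{\Gamma(1-\nu)}.
\end{equation}
They are consistent with \eqref{XX} by the reflection formula. To solve them, choose a value $\nu$ of $(i/2\pi)\log X$, find $q$ from $\nu=ixq\kappa'(q)$, and read off $P$ and $Q$.

\begin{thm}\label{thmB}
There are $q_0,\theta_0>0$ and a pair $\cF^0(P,Q;x)$ of $\PP$-valued symbols on the set $|PQ|\le q_0$, $|\theta|\le\pi/2$, with leading term $(\cT(P,Q),\cT(-cP,-Q/c))$, having the following properties.

$(1)$ For each $K>0$ there is $R$ such that, for every solution of \eqref{sys} with $g_{11}g_{22}\ne0$,
\begin{equation}\label{exB}
(y(x),v(x))=\cF^0(P,Q;x)
\end{equation}
whenever $|x|>R$, $|\theta|\le\pi/2$, and $(P,Q)$ satisfies \eqref{gam}, $|PQ|\le q_0$ and $|P|,|Q|\le K$.

$(2)$ For each such solution and every sufficiently large $x$ with $|\theta|\le\theta_0$, such a point $(P,Q)$ exists with $K=2$.
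\end{thm}

Again $\cF^0$ is the Borel sum of its expansion. In particular the chordal distance between $y(x)$ and $\cT(P,Q)$ is $O(1/x)$ throughout the sector $|\theta|\le\theta_0$.

\begin{thm}\label{thmC}
Let $(y,v)$ be any solution of \eqref{sys}.

$(1)$ Suppose that $g_{21}$, $g_{22}$, $g_{11}$ or $g_{12}$ vanishes, and put $l=0$, $1$, $2$ or $3$, respectively. Then $y(x)=\rho^{-l}z_0+O(x^{-1/2})$ in the closed half-plane $(l-3)\pi/3\le\theta\le l\pi/3$. In particular, the hypothesis $g_{11}g_{12}g_{22}\ne0$ is necessary for non-constant elliptic behaviour in $0<\theta<\pi/3$.

$(2)$ For each $M>0$ there is $R$ such that the region $|\theta|\le M$, $|x|>R$ is covered by finitely many sectors, in each of which the solution is given, after a power of the rotation, by \eqref{exA} or \eqref{exB}.
\end{thm}

\subsection{Examples}
\begin{exa}\label{ex1}
Let $g_{21}=0$. Then \eqref{gam} has a solution with $\nu=Q=0$ and $N=12i\kappa_0x$. As $x\to+\infty$ we obtain
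\[
\sqrt{x/3}\,(y-z_0)=\frac{g_{12}}{g_{22}}\,\frac{(2-\sqrt3)^{ia}}{2\cdot3^{1/4}\sqrt\pi}\,e^{-i(\kappa_0x-\pi/4)}+O(x^{-1/2}).
\]
This agrees with the formula of \cite{KV1} quoted in \cite[Example 2.3]{S}, and so does the result for $g_{12}=0$.
\end{exa}

\begin{exa}
Keep $\nu$ fixed and let $x\to+\infty$. Then $P=O(x^{-1/2-\nu})$ and $Q=O(x^{-1/2+\nu})$. For $|\re\nu|<1/2$ we get $y=z_0+A_0(P+Q)+O(x^{-1+2|\re\nu|})$. For $\re\nu=1/2$ we get $y=z_0+A_0Q/(1-Q)^2$ with chordal error $O(1/x)$. These are the regular and singular behaviours of \cite{KV1}, \cite{KV2}, \cite{KV3}. When $x$ leaves the ray, $\nu$ is shifted by integers.
\end{exa}

\section{Isomonodromy deformation and monodromy data}\label{sc3}

The operator $(\iota\Psi)(\lambda)=\sigma_3\Psi(e^{-\pi i}\lambda)$ acts on the solutions of \eqref{lin}. Comparing asymptotics gives
\[
\iota\chi_2=\chi_1,\qquad\iota\chi_1=\chi_2+s_0\chi_1
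\]
with a Stokes multiplier $s_0$. Likewise $Y_1^\infty=(e^{-\pi i\alpha}\iota\psi_1,\psi_2)$ is the solution with the asymptotics of $Y^\infty$ in the sector $0<\arg\lambda+\theta/2<\pi$. Thus
\begin{equation}\label{G1}
Y_1^\infty=Y^0G_1,\qquad
G_1=\begin{pmatrix}e^{-\pi i\alpha}(s_0g_{11}+g_{21})&g_{12}\\ e^{-\pi i\alpha}g_{11}&g_{22}\end{pmatrix},\qquad\det G_1=1 .
\end{equation}
The canonical solutions, and hence $G$, are holomorphic in $(y,v,x)$ (see \cite{FIKN}). System \eqref{sys} is the compatibility condition of \eqref{lin} and
\[
x\Psi_x+\lambda\Psi_\lambda=-\frac{ix\lambda}{2}\begin{pmatrix}\lambda&2y\\2v&-\lambda\end{pmatrix}\Psi,
\]
which has the following consequence.

\begin{prop}[{\cite[Section 2]{KV1}, \cite[Section 3]{S}}]\label{propiso}
Along a solution of \eqref{sys}, $s_0$ is constant and $G$ changes only by a diagonal right factor of determinant one.
\end{prop}

\begin{prop}\label{propuniq}
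For fixed $x$, a point $(y,v)\in\C^2$ with $g_{11}g_{22}\ne0$ is determined by $(X,X_+,X_-)$. Hence so is a solution of \eqref{sys}.
\end{prop}

\begin{proof}
Suppose that a second point, marked by a tilde, has the same data. Then $\tilde G=Gd^{\sigma_3}$ for some $d\neq0$. The relation $\det G_1=1$ reads $s_0=e^{\pi i\alpha}/X+X_+-X_-$. So $\tilde s_0=s_0$ and $\tilde G_1=G_1d^{\sigma_3}$. The matrix
\[
H=\tilde Y^0(Y^0)^{-1}=\tilde Y^\infty d^{-\sigma_3}(Y^\infty)^{-1}=\tilde Y_1^\infty d^{-\sigma_3}(Y_1^\infty)^{-1}
\]
therefore satisfies $H(\lambda)=\sigma_3H(e^{-\pi i}\lambda)\sigma_3$, and is single-valued. It tends to $I$ at $0$ and is bounded at $\infty$ in sectors of opening greater than $\pi$, hence in all directions. By Liouville's theorem $H=I$, and the two systems coincide.
\end{proof}

\begin{prop}\label{proprot}
Under the rotation, $\tilde s_0=-s_0$, and $\tilde G=\sigma_3G_1\sigma_1$ up to a diagonal right factor. In particular $\tilde g_{11},\tilde g_{22},\tilde g_{21}$ are non-zero multiples of $g_{12},g_{11},g_{22}$, respectively.
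\end{prop}

\begin{proof}
Put $\tilde\lambda=e^{-\pi i/3}\lambda$. Then $\sigma_1\Psi(\lambda)$ solves the rotated system, in which $\tilde\alpha=-\alpha$. We have $\tilde x/\tilde\lambda=x/\lambda$ and $\tilde x\tilde\lambda^2=e^{-\pi i}x\lambda^2$. Hence $\tilde Y^0=\sigma_1Y^0\sigma_3$, and $\tilde Y^\infty=\sigma_1Y_1^\infty\sigma_1$ up to a diagonal right factor.
\end{proof}

\section{WKB analysis}\label{sc4}

In Sections \ref{sc4}--\ref{sc6}, $p=(y,v)\in\C^2$ is a parameter independent of $x$, and $A=A(p)$ is given by \eqref{curve}. We write $F\approx\tilde F$ if $F/\tilde F$ is a symbol with leading term $1$.

We say that $F$ has \emph{WKB form} at $(p_0,\theta_0)$ if $F\approx e^{xf(p)}C(p)$ there, with $f,C$ holomorphic and $C\neq0$. The germs $f,C$ are unique. Hence, on a connected open set of points $(p,\theta)$ at which $F$ has WKB form, they are analytic continuations of each other.

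\subsection{WKB solution}
By a \emph{path} we mean a holomorphic map $\lambda(s)$ from a strip $|\im s|<\delta$ to the Riemann surface of $\log\lambda$, such that $s\lambda$ and $\lambda^2/s$ have finite non-zero limits as $\re s\to-\infty$ and $\re s\to+\infty$, respectively. The strip may be narrowed at will. With a dot for $d/ds$ and $V(z)=4z+z^{-2}$, the function
\begin{equation}\label{prog}
-4(e^{i\theta}\mu\dot\lambda)^2=-e^{2i\theta}(V(z)-A)(\dot z/z)^2
\end{equation}
has finite non-zero limits at both ends. The path is \emph{progressive} for $(A,\theta)$ if \eqref{prog} avoids $(-\infty,0]$ for $-\infty\le s\le+\infty$. It \emph{belongs to} $g_{ij}$ if its two ends lie in the open sectors where the solutions $\chi$ and $\psi$ occurring in \eqref{wr} are recessive. Both conditions are open in $(A,\theta)$. On a progressive path we choose the sign of $\mu$ so that $\re(ie^{i\theta}\mu\dot\lambda)$ has a positive lower bound, and let $\Lambda=\frac12(I+B/\mu)$ be the eigenprojection.

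\begin{prop}\label{propwkb}
Suppose that a path belonging to $g_{ij}$ is progressive for $(A(p_0),\theta_0)$. Then $g_{ij}$ has WKB form at $(p_0,\theta_0)$. The function $e^{xf}C$ is obtained from \eqref{wr} by replacing $\chi$ with
\[
\chi^{\mathrm{WKB}}=\mathbf e\exp\Bigl(\frac{ix}{3}\int\mu\,d\lambda\Bigr),\qquad
B\mathbf e=\mu\mathbf e,\qquad\Lambda\Bigl(d\mathbf e+\alpha\sigma_3\mathbf e\frac{d\lambda}{\lambda}\Bigr)=0,
\]
normalised as $\chi$ at $\lambda=0$, and letting $\lambda\to\infty$ along the path.
\end{prop}

\begin{proof}
Let $T(0)$ be an eigenvector matrix of $B$ at $s=0$, holomorphic in $p$, and solve $\dot T=[\dot\Lambda,\Lambda]T$. Then $T^{-1}BT=\mu\sigma_3$, and $T^{-1}\dot T$ is off-diagonal. Since $\dot\Lambda=O(|s|^{-3/2})$, the matrices $T^{\pm1}$ are bounded and have limits at both ends. The substitution $\Psi=TZ$ gives
\[
\dot Z=(xm\sigma_3+U)Z,\qquad m=\frac i3\mu\dot\lambda,\qquad U=O\Bigl(\frac1{1+|s|}\Bigr),\qquad U_{11}=-\alpha\frac{B_{11}\dot\lambda}{\mu\lambda}.
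\]
Both $m$ and $1/m$ are bounded in the strip. The ratio $r=Z_2/Z_1$ satisfies
\begin{equation}\label{ric}
\dot r=-2xmr+U_{21}+(U_{22}-U_{11})r-U_{12}r^2 .
\end{equation}
In the norm $\|r\|=\sup_{s\in\R}(1+|s|)|r(s)|$ the operator
\[
(\mathcal Ir)(s)=\int_{-\infty}^s\exp\Bigl(-2x\int_{s'}^sm\Bigr)r(s')\,ds'
\]
is $O(1/x)$, because the path is progressive. By contraction, \eqref{ric} has a solution with $\|r\|=O(1/x)$, holomorphic in $(p,x)$.

The formal solution $\sum_{n\ge1}r_nx^{-n}$ is given by
\[
2mr_1=U_{21},\qquad 2mr_{n+1}=-\dot r_n+(U_{22}-U_{11})r_n-U_{12}\sum_{0<l<n}r_lr_{n-l}.
\]
Take $\delta\le1$, and let $a_n$ be the supremum of $(1+|s|)(\delta-|\im s|)^n|r_n|$ over the strip. Cauchy's estimate on discs of radius $(\delta-|\im s|)/(n+1)$ gives
\[
a_{n+1}\le C\Bigl((n+1)a_n+\sum_{0<l<n}a_la_{n-l}\Bigr).
\]
By induction, $\|r_n\|\le C_1^nn!$.

Let $M\le|x|/(2C_1)$ and $r^M=\sum_{n\le M}r_nx^{-n}$. The numbers $t_n=C_1^nn!|x|^{-n}$ decrease geometrically for $n\le M$, so $\|r^M\|=O(1/x)$. Inserting $r^M$ into \eqref{ric} leaves the remainder
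\[
-2mr_{M+1}x^{-M}+U_{12}\sum_{l,n\le M<l+n}r_lr_nx^{-l-n}.
\]
Its norm is at most $C_2^{M+1}M!|x|^{-M}$, since $t_lt_n\le t_lt_{M-l}\le t_M$. Applying $\mathcal I$ to the equation for $r-r^M$ we get $\|r-r^M\|\le C_3^{M+1}M!|x|^{-M-1}$. For larger $M$ the same bound follows from those for the $r_n$, after enlarging $C_3$. Therefore $S=\exp\int_\R U_{12}r\,ds$ is a symbol with leading term $1$.

The vector $\mathbf e$ is a multiple of the first column of $T$ times $\exp\int U_{11}ds$. Now $B_{11}/\mu$ is $O(\lambda)$ at $0$ and $\pm1+O(\lambda^{-2})$ at $\infty$. So $\mathbf e$ has a non-zero limit at $0$, and at $\infty$ it is asymptotic to a non-zero multiple of $\lambda^{-\alpha}(1,0)^T$ or $\lambda^{\alpha}(0,1)^T$. The solution $T(1,r)^T\exp\int(xm+U_{11}+U_{12}r)\,ds$ is recessive at $0$, so after normalisation it equals $\chi$. It is asymptotic to $\chi^{\mathrm{WKB}}$ at $0$, and hence to $S\chi^{\mathrm{WKB}}$ at $\infty$. Evaluating the Wronskian at $\infty$ proves the proposition.
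\end{proof}

\subsection{Progressive paths}
Let $\gamma_j$ $(j=0,\pm1)$ be the ray $\arg\lambda=-\pi j/3$, parametrised by $s=|\lambda|^2-|\lambda|^{-1}$. On it $z\in\rho^j\R_+$ and $V(z)\in\rho^j[A_0,\infty)$. By \eqref{prog}, $\gamma_j$ is progressive if $e^{-2i\theta}\ne\rho^j$ and the half-line $A+e^{-2i\theta}[0,\infty)$ avoids $\rho^j[A_0,\infty)$. Put
\[
\Sigma=\{A\ne0\mid-2\pi/3<\arg A<0\}.
\]
Then we have the following.

(R1) For $A\in\Sigma$ and $0<\theta<\pi/3$, the rays $\gamma_1,\gamma_0,\gamma_{-1}$ are progressive and belong to $g_{11},g_{12},g_{22}$, respectively. For $\gamma_{\pm1}$ this also holds at $(A,\theta)=(A_0,0)$.

(R2) For $\im A>0$ and $-\pi/3<\theta<0$, the ray $\gamma_0$ is progressive and belongs to $g_{21}$.

Borel summability comes from the fact that the Boutroux equations allow a much wider range of $\theta$. Put $I_0=(-13\pi/24,13\pi/24)$.

\begin{prop}\label{propwide}
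$(1)$ If $A(p)=A_\phi$, $0<\phi<\pi/3$ and $|\theta-\phi|<\pi$, then $g_{11},g_{12},g_{22}$ have WKB form at $(p,\theta)$.

$(2)$ If $E=A(p)-A_0$ is sufficiently small and $\theta\in I_0$, then $g_{11},g_{22}$ have WKB form at $(p,\theta)$.

$(3)$ If moreover $E\ne0$, then so does $g_{12}$ when $|\arg(ie^{i\theta}E)|\le2\pi/3$, and so does $g_{21}$ when $|\arg(-ie^{i\theta}E)|\le2\pi/3$.
\end{prop}

\begin{proof}
Let $A=A_\phi$ with $0\le\phi<\pi/3$. On the normalisation of the curve \eqref{curve} consider $\xi=e^{i\phi}\int w\,dz/z^2$, integrated from a finite branch point. The differential has no residues and has real periods. Hence $\im\xi$ is single-valued, and it vanishes at all zeros of $d\xi$. For $\phi>0$ this is because the zeros are the finite branch points, where $\xi$ is a half-period. For $\phi=0$ it is seen from
\[
\xi=W(z)=4(z+z_0/2)^{3/2}/z .
\]
A local inverse of $\xi$ is an integral curve of the meromorphic vector field dual to $d\xi$ on a compact surface. It can be continued until it meets a zero of $d\xi$, and it never reaches a pole. By the monodromy theorem, \emph{every local inverse of $\xi$ at a non-real value extends to the whole upper or lower half-plane.}

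Take one of the rays in (R1), with $\theta=\phi$. Along it $\im\xi$ is strictly monotone from $-\infty$ to $+\infty$, for a suitable choice of the sheet. Let $\xi_0$ be the point where it vanishes. The inverse $\lambda(\xi)$ extends from a neighbourhood of $\xi_0$ to both half-planes. At $\lambda=\infty$ and $\lambda=0$ the function $\xi$ has a simple pole in the coordinate $\lambda^{-2}$ and $\lambda$, respectively. So $\lambda^2/\xi$ and $\lambda\xi$ have finite non-zero limits as $\xi\to\infty$ in the upper and lower half-plane, respectively. In terms of $\xi$, the recessive sectors of the two solutions attached to the ray are $0<\arg(\pm\xi)+\theta-\phi<\pi$.

It follows that, for $|\beta|<\pi/2$, the line $\xi=\xi_0+ie^{-i\beta}s$ defines a path on which \eqref{prog} equals $e^{2i(\theta-\phi-\beta)}$. If $|\theta-\phi-\beta|<\pi/2$, this path is progressive and belongs to the same entry as the ray. Taking $\beta=(\theta-\phi)/2$ proves (1). For $\phi=0$ it proves (2), by openness and the compactness of $\overline{I_0}$.

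For (3), note that $W$ has a non-degenerate minimum $W_0$ at $z_0$, and maps each of $(z_0,\infty)$ and $(0,z_0)$ onto $(W_0,\infty)$. Both inverse branches extend to the upper half-plane. For large $W$ they are asymptotic to positive multiples of $W^2$ and $1/W$. For $|\beta|<\pi/2$ define a path by
\[
W(z)=W_0+ie^{-i\beta}\bigl(\sqrt{1+s^2}-1\bigr),
\]
using the first branch for $s<0$ and the second for $s>0$, with $\arg\lambda(0)=0$. It is holomorphic at $s=0$, where $(\dot z/z)^2$ is a positive multiple of $ie^{-i\beta}$. Its ends have $\arg\lambda=\beta-\pi/2$ at $0$ and $\arg\lambda=\pi/4-\beta/2$ at $\infty$. So it belongs to $g_{12}$ for $|\theta-\beta|<\pi/2$. On it \eqref{prog} equals
\[
e^{2i(\theta-\beta)}\Bigl(\frac{s^2}{1+s^2}+e^{2i\beta}E\,(\dot z/z)^2\Bigr).
\]
Let $|\theta-\beta|\le\pi/12$, so that $|\arg(ie^{i\beta}E)|\le3\pi/4$. In a fixed neighbourhood of $s=0$ the second term in the bracket is non-zero and has argument at most $4\pi/5$ in modulus. Outside it, this term is small compared with the first if $E$ is small. Since $4\pi/5+\pi/6<\pi$, the path is progressive. Finitely many $\beta$ suffice for all $\theta\in I_0$. The complex conjugate paths serve for $g_{21}$.
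\end{proof}

\section{Calculation of the connection matrix}\label{sc5}

For $A\in D$ the level set $A(p)=A$ is parametrised by
\begin{equation}\label{par}
y=\cP(u),\qquad1-2y^2v=\wp'(u),\qquad v=\cP(u-k_0),\qquad u\not\equiv0,k_0
\end{equation}
(Lemma \ref{lemper}). On $\gamma_j$ use the variable $t=\int_z^{\rho^j\infty}dz/w_j$. It runs from $0$ to $k_j$, and $z=\cP(t)$, $w_j=-\wp'(t)$. Put
\begin{gather*}
f_j=-6\zeta(k_j)-\frac A2k_j,\qquad m_j=\lim_{t\to k_j}\Bigl(\int_0^t\frac{dt}{z}+\log|z|\Bigr),\\
\mathcal E_j=\rho^j\frac{\sigma(u-k_j)}{\sigma(u)\sigma(k_j)}\exp\Bigl(-\frac{ix}{6}f_j+k_j(\zeta(u)+iayv)-\frac{ia}{2}m_j\Bigr).
\end{gather*}

\begin{prop}\label{propG}
For $A\in\Sigma$ and $0<\theta<\pi/3$,
\[
g_{11}\approx-ie^{\pi i\alpha/3}/\mathcal E_1,\qquad g_{12}\approx-i\mathcal E_0,\qquad g_{22}\approx ie^{\pi i\alpha/3}\mathcal E_{-1}.
\]
For $A\in D$, $\im A>0$ and $-\pi/3<\theta<0$, we have $g_{21}\approx-i/\mathcal E_0$.
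\end{prop}

\begin{proof}
Apply Proposition \ref{propwkb} on $\gamma_j$. We have $\mu=\mp\lambda w_j$, with the upper sign for $g_{12},g_{22}$ and the lower sign for $g_{11},g_{21}$. By continuity we may assume that $y\notin\rho^j[0,\infty)$. Write $\mathbf e=(e_1,e_2)^T$, so that $e_2/e_1=(\mu-B_{11})/B_{12}$. Multiplying the transport equation by the left eigenvector $(\mu+B_{11},B_{12})$ gives
\begin{align*}
d\log e_1&=\frac12d\log\frac{B_{12}}{\mu}+\frac1{2\mu}\Bigl(dB_{11}-B_{11}\frac{dB_{12}}{B_{12}}-2\alpha B_{11}\frac{d\lambda}{\lambda}\Bigr)\\
&=\frac12d\log\frac{z-y}{\lambda w_j}\pm\frac12\Bigl(\frac{\wp'(u)}{z-y}-\frac{ia}{z}+2iayv\Bigr)dt .
\end{align*}
By the addition theorem,
\[
\frac12\,\frac{\wp'(t)\pm\wp'(u)}{\wp(t)-\wp(u)}=\zeta(t\mp u)-\zeta(t)\pm\zeta(u).
\]
As $\lambda\to0$ we have $e_1\to i/\sqrt2$, $t\sim\rho^j|\lambda|$ and $w_j\sim2|\lambda|^{-3}$. Hence
\[
e_1=\frac{i\rho^j}{\sqrt{|\lambda|w_j}}\,\frac{\sigma(u\mp t)}{\sigma(u)\sigma(t)}\exp\Bigl(\pm t(\zeta(u)+iayv)\mp\frac{ia}{2}\int_0^t\frac{dt}{z}\Bigr).
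\]
By \eqref{red} below, the primitive of $\mu\,d\lambda$ without constant term at $\lambda=0$ is
\[
\mp\tfrac12\bigl(w_j/z-6\zeta(t)-At/2\bigr),
\]
which is $\mp\frac12(\lambda^2+f_j)+o(1)$ at $\infty$. For the lower sign we also use $e_2\sim-\lambda e_1/y$ and $\sigma(u+k_j)\sigma(u-k_j)=-y\,\sigma(u)^2\sigma(k_j)^2$. Since $|\lambda|=e^{\pi ij/3}\lambda$, we find that at $\infty$ the vector $\chi^{\mathrm{WKB}}$ is asymptotic to
\[
ie^{-\pi ij\alpha/3}\mathcal E_j\,\lambda^{-\alpha}e^{-ix\lambda^2/6}\binom10\qquad\text{or}\qquad
i(-1)^je^{\pi ij\alpha/3}\mathcal E_j^{-1}\lambda^{\alpha}e^{ix\lambda^2/6}\binom01,
\]
according to the sign. Insert this into \eqref{wr}.
\end{proof}

\begin{cor}\label{corX}
Put $b_0(u,A)=\zeta(u)+iayv+ia\zeta(k_{-1})$ and
\[
L_\bc=\frac{ix}{6}\cJ_\bc+\eta_\bc(u+iak_{-1})-\omega_\bc b_0(u,A)\qquad(\bc=\ba,\bb).
\]
Then
\begin{equation}\label{XL}
X\approx-e^{L_\ba},\qquad X_+\approx-ie^{\pi a}e^{L_\bb}
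\end{equation}
for $A\in\Sigma$, $0<\theta<\pi/3$, and also at all points with $A=A_\phi$, $0<\phi<\pi/3$, $|\theta-\phi|<\pi$.
\end{cor}

\begin{proof}
From $1/z=\zeta(k_j+t)+\zeta(k_j-t)-2\zeta(k_j)$ and $z\sim k_j-t$ we get $e^{m_j}=\rho^{-j}\sigma(2k_j)e^{-2k_j\zeta(k_j)}$. Read $j$ modulo $3$, and put
\[
\omega=k_{j+1}-k_j,\quad\eta=\zeta(k_{j+1})-\zeta(k_j),\quad\ell_j=\eta k_j-\omega\zeta(k_j)=\eta k_{j+1}-\omega\zeta(k_{j+1}).
\]
The quasi-periodicity of $\sigma$ gives $\exp(m_{j+1}-m_j-2\ell_j)=\rho^{-1}$, so the exponent is constant on $D$. At $A=0$ the three $m_j$ are equal by symmetry, and so are the three $\ell_j$. Their sum is $\sum\ell_j=\eta_\bb\omega_\ba-\eta_\ba\omega_\bb=-2\pi i$. Thus $m_{j+1}-m_j=2\ell_j+4\pi i/3$, and
\[
\frac{\mathcal E_{j+1}}{\mathcal E_j}=\rho e^{2\pi a/3}\exp\Bigl(-\frac{ix}{6}(f_{j+1}-f_j)+\omega(\zeta(u)+iayv)-\eta u-ia\ell_j\Bigr).
\]
For $j=1$ and $j=-1$ this says that $\mathcal E_{-1}/\mathcal E_1=\rho e^{2\pi a/3}e^{L_\ba}$ and $\mathcal E_0/\mathcal E_{-1}=\rho e^{2\pi a/3}e^{L_\bb}$. Proposition \ref{propG} now gives \eqref{XL} on the first set. That set contains $(A_\phi,\phi)$ by Lemma \ref{lemB}, and Proposition \ref{propwide}(1) allows continuation in $\theta$.
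\end{proof}

\section{Monodromy data near the degenerate curve}\label{sc6}

For $A$ near $A_0$ put $\tau=\omega_\bb/\omega_\ba$, $q=e^{2\pi i\tau}$, $P=e^{-\kappa u}$ and $Q=q/P$. By Lemma \ref{lemT}, \eqref{par} becomes
\begin{equation}\label{parT}
y=\cT(P,Q),\qquad v=\cT(-cP,-Q/c).
\end{equation}
This makes sense for $q=0$ as well, and is invariant under $(P,Q)\mapsto(qP,1/P)$. Put
\[
J(q)=iq\kappa'(q)=-\cJ_\ba/(12\pi)
\]
(Lemma \ref{lemT}), and let $\Delta_r$ be the polydisc $|P|,|Q|<r$. This section proves the following.

\begin{prop}\label{propnode}
For some $r>0$ there is a $\C^2$-valued symbol $p(P,Q;x)$ on $\Delta_r\times I_0$, with leading term \eqref{parT}, such that the monodromy data of \eqref{lin} at the point $p(P,Q;x)$ are exactly \eqref{gam}.
\end{prop}

\subsection{The exponent $\nu$}
Let $\mathcal U$ be the connected set of $(P,Q)$ for which $|q|$ is small and \eqref{parT} is finite. We regard the monodromy data as functions on $\mathcal U$. The classical expansion of $\zeta$ reads $\omega_\ba\zeta(u)-\eta_\ba u=2\pi iZ(P,Q)$, where
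\[
Z(P,Q)=\frac12+\sum_{n\ge0}\Bigl(\frac{q^nP}{1-q^nP}-\frac{q^nQ}{1-q^nQ}\Bigr).
\]
Hence $L_\ba+\pi i=-2\pi i(xJ(q)+\nu_0)$, with
\[
\nu_0=Z(P,Q)-\tfrac12+ia\bigl(yv/\kappa+Z(-1/c,-qc)\bigr)
\]
holomorphic on $\mathcal U$. We have $\nu_0(0,0)=0$, because $z_0^2/\kappa_0=1/(2\sqrt3)=-Z(-1/c(0),0)$.

By Proposition \ref{propwide}(2) and continuation of \eqref{XL}, $X=e^{-2\pi i(xJ+\nu_0)}S$ on $\mathcal U\times I_0$, where $S\approx1$ depends only on $(y,v,x)$. In this section we \emph{define}
\[
\nu=xJ(q)+\nu_0+\frac{i}{2\pi}\Log S .
\]
Since $Z(qP,1/P)=Z(P,Q)+1$, we have the exact relations
\begin{equation}\label{nu}
X=e^{-2\pi i\nu},\qquad X_+X_-=1-e^{2\pi i\nu},\qquad\nu(qP,1/P)=\nu(P,Q)+1 .
\end{equation}
The functions $X_\pm$ are holomorphic on compact subsets of $\mathcal U$ for large $x$.

The quotient $J(q)/(i(A(q)-A_0))$ is positive at $q=0$. Fix $r$ so small that $\Delta_{3r}\subset\mathcal U$ and that, for $|q|<9r^2$, $J$ is injective and this quotient has argument less than $\pi/12$ in modulus. By Proposition \ref{propwide}(3), $X_\pm$ has WKB form on the connected set
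\[
\mathcal W_\pm=\bigl\{(P,Q,\theta)\in\Delta_{3r}\times I_0\bigm|q\ne0,\ |\arg(\pm e^{i\theta}J(q))|<7\pi/12\bigr\}.
\]

The symbol $\nu/x$ has leading term $J(PQ)$. By (S1) it has a non-degenerate critical point at distance $O(1/x)$ from the origin. The value $\nu_*$ of $\nu$ there is $O(1/x)$, because $\nu_0(0,0)=0$. After translating this point to the origin, Taylor's formula with integral remainder gives
\[
J^{-1}\bigl((\nu-\nu_*)/x\bigr)=d_1P^2+d_2PQ+d_3Q^2=(dP+d_3Q)(Q+d_1P/d).
\]
Here $d_1,d_2,d_3$ are symbols with leading terms $0,1,0$, and $d\approx1$ solves $d+d_1d_3/d=d_2$. The two factors define coordinates $(\tilde P,\tilde Q)$, which are symbols with leading term $(P,Q)$, such that
\begin{equation}\label{morse}
\nu=\nu_*+xJ(\tilde q),\qquad\tilde q=\tilde P\tilde Q .
\end{equation}
Let $\tilde\Delta$ be the polydisc $|\tilde P|,|\tilde Q|<2r$.

\subsection{Zeros of $X_\pm$}
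\begin{lem}\label{lemdiv}
For large $x$ we have $\nu_*=0$. In $\tilde\Delta$ the functions $X_+$ and $X_-$ have the same zero divisors as $\tilde P/\Gamma(1+\nu)$ and $\tilde Q/\Gamma(1-\nu)$, respectively.
\end{lem}

\begin{proof}
By \eqref{nu}, $X_+X_-$ vanishes exactly where $\nu\in\Z$. At such a point with $d\nu\ne0$, exactly one of $X_+,X_-$ vanishes, and it does so simply. Call the corresponding sign the type of the point. The type is locally constant.

By \eqref{morse}, the set $C_n=\{\nu=n\}\cap\tilde\Delta$ is smooth and connected (or empty) unless $n=\nu_*$. This exception can occur only for $n=0$. Fix a small $\varepsilon>0$. If $n\ge\varepsilon|x|/2$, the points of $C_n$ stay in a compact part of $\mathcal W_+$, where $X_+\ne0$. So $C_n$ has type $-$. Similarly $C_n$ has type $+$ if $n\le-\varepsilon|x|/2$.

Now let $|n|\le\varepsilon|x|$, and let $P$ run along the segment from $ir$ to $i/r$. For $q=0$ the poles of \eqref{parT} are real, so $(P,q/P)\in\mathcal U$ for all $q$ in a fixed small disc. If $\varepsilon$ is small, Rouch\'e's theorem shows that $\nu(P,q/P)=n$ has exactly one root $q$ in this disc. The root is simple and continuous in $P$. We obtain an arc of constant type. It starts at a point of $C_n$ near $(ir,0)$. By \eqref{nu}, the map $(P,Q)\mapsto(qP,1/P)$ takes its end to a point of $C_{n+1}$ near $(0,-ir)$, and this map does not change $X_\pm$.

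Consequently $C_n$ has type $-$ for all $n\ge1$ and type $+$ for all $n\le-1$. Moreover $C_0$ has a point of type $-$ near $(ir,0)$ and a point of type $+$ near $(0,-ir)$. So $C_0$ is not smooth and connected, which forces $\nu_*=0$. Its component $\tilde Q=0$ has type $-$, and its component $\tilde P=0$ has type $+$.
\end{proof}

\subsection{Proof of Proposition \ref{propnode}}
Legendre's relations give $L_\bb-\tau L_\ba=i\kappa x-\kappa(u+iak_{-1})$, and $\kappa k_{-1}=\log c-\pi i$ by Lemma \ref{lemT}. Put
\[
F=-iPq^{-\nu-1/2}c^{-ia}e^{i\kappa x},\qquad\log q=2\pi i\tau .
\]
Continuation of \eqref{XL} shows that $X_+\approx F$ on $\mathcal W_+$. The expressions for $g_{12}$ and $g_{21}$ in Proposition \ref{propG} have product $-1$, so $X_-\approx-1/(XF)$ on $\mathcal W_-$. In both cases $\log q$ is continued from the segment $A<A_0$, where $\arg q=-\pi$: through $\im A<0$ for $\mathcal W_+$, and through $\im A>0$ for $\mathcal W_-$. Thus $\arg q+\arg N$ is within $7\pi/12$ of $0$ on $\mathcal W_+$, and of $-\pi$ on $\mathcal W_-$.

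Both relations remain true if $(P,q)$ is replaced in $F$ by $(\tilde P,\tilde q)$, with $\nu$ unchanged. Indeed $q-\tilde q=O(1/x)$, and $i\kappa(q)x-\nu\log q$ is stationary at $q=\tilde q$, because $\nu=ix\tilde q\kappa'(\tilde q)$.

Let $M_\pm$ be the right-hand sides of the last two equations in \eqref{gam}, evaluated at $(\tilde P,\tilde Q)$. By \eqref{morse} and Lemma \ref{lemdiv}, the $\nu$ occurring in them is the present one. Stirling's series satisfies \eqref{gev}, and with the above branches it gives
\[
M_+\approx F\quad\text{on }\mathcal W_+,\qquad
M_-\approx-ie^{2\pi i\nu}\tilde Q\tilde q^{\,\nu-1/2}c^{ia}e^{-i\kappa x}\approx-\frac1{XF}\quad\text{on }\mathcal W_- .
\]
By \eqref{nu} and Lemma \ref{lemdiv},
\[
H=X_+/M_+=M_-/X_-
\]
is holomorphic in $\tilde\Delta$. We have just shown that $H\approx1$ on $\mathcal W_+\cup\mathcal W_-$, hence on the whole torus $|\tilde P|=|\tilde Q|=r$ for all $\theta\in I_0$. By Cauchy's integral formula, $H\approx1$ for $|\tilde P|,|\tilde Q|<r$ as well.

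The point $(\hat P,\hat Q)=(H\tilde P,\tilde Q/H)$ has $\hat P\hat Q=\tilde q$, so it satisfies \eqref{gam} exactly. The map $(P,Q)\mapsto(\hat P,\hat Q)$ is a symbol whose leading term is the identity. Invert it by (S1), and compose the inverse with \eqref{parT}. \qed

\section{Proofs of the main theorems}\label{sc7}

\subsection{Passage through the poles}
Dropping the terms with $1/x$ from \eqref{sys} gives an autonomous system with first integral $A$ and meromorphic solutions. In the parametrisations \eqref{par} and \eqref{parT}, its flow over time $h$ is
\[
u\mapsto u+ih,\qquad(P,Q)\mapsto(Pe^{-i\kappa h},Qe^{i\kappa h}).
\]

\begin{lem}\label{lemflow}
Let $p$ be a $\C^2$-valued symbol and $h\in\C$. Let $(y,v)$ be the solution of \eqref{sys} with the value $p$ at $x+h$. Then $y(x)$ and $v(x)$ are $\PP$-valued symbols. Their leading terms are obtained from that of $p$ by the autonomous flow over time $-h$.
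\end{lem}

\begin{proof}
By (S1) it suffices to show that $y(x),v(x)\in\PP$ depend holomorphically on $(p,1/x)$ near any point $(p_0,0)$. Write the independent variable as $x+s$. The coefficient $1/(x+s)$ is holomorphic in $1/x$ for bounded $s$. If the autonomous solution is finite at $s=0$, join $h$ to $0$ by a curve avoiding its poles and use holomorphic dependence on parameters.

If its component $y$ has a pole at $s=0$, follow such a curve to a point near $0$ and change variables there. Writing $x$ again for the independent variable, put
\[
y=-t^{-2},\qquad\frac{y'}y+\frac2x=-\frac{2\Phi}{t},\qquad\Phi=\sqrt{1+Et^2/4}.
\]
Then $E=(y'/y+2/x)^2+4y$, and \eqref{P} becomes
\[
t'=\Phi+\frac tx,\qquad E'=-\frac{2E}{x}-4\Phi\Bigl(t^3-\frac{3at}{x}\Bigr).
\]
This system is regular at $t=0$, and on the autonomous solution $E=A-y^{-2}$ is finite. Both $1/y$ and
\[
v=\frac{i}{2y}\Bigl(\frac{y'}{y}-\frac iy-\frac{1+3ia}{x}\Bigr)
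\]
are holomorphic in $(t,E,1/x)$, which proves the claim. A pole of $v$ is reduced to this case by the symmetry $(y,v,x,a)\mapsto(v,y,-x,i-a)$.
\end{proof}

\subsection{Proofs of Theorem \ref{thmA} and Corollary \ref{corA}}
To $(A,u,b;x)$ attach the data
\begin{equation}\label{data}
X=-e^{K_\ba},\quad X_+=-ie^{\pi a}e^{K_\bb},\qquad K_\bc=\frac{ix}{6}\cJ_\bc+\eta_\bc(u+iak_{-1})-\omega_\bc b,
\end{equation}
and $X_-=(1-1/X)/X_+$. By Proposition \ref{propuniq} at most one solution has these data. Define $\cF(A,u,b;x)$ to be its value at $x$. We show that near each point of the set in the theorem this solution exists and $\cF$ is a symbol.

First let $u\not\equiv0,k_0$. We look for a point \eqref{par} with modulus $A+A'/x$ and parameter $u'$. By Corollary \ref{corX} it has the data \eqref{data} if
\[
L_\bc(u',A+A'/x)+\Log S_\bc-K_\bc=0\qquad(\bc=\ba,\bb),
\]
where $S_\bc\approx1$ are the factors implicit in \eqref{XL}. Since $d\cJ_\bc/dA=-\omega_\bc/2$, the left-hand sides are symbols with leading terms
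\[
\eta_\bc(u'-u)-\omega_\bc\bigl(iA'/12+b_0(u',A)-b\bigr).
\]
As $\eta_\ba\omega_\bb-\eta_\bb\omega_\ba\ne0$, these have the non-degenerate root $u'=u$, $iA'/12=b-b_0(u,A)$. Now (S1) gives the assertion.

For the remaining $u$, observe that by \eqref{JJ} the data \eqref{data} do not change under
\[
(x,u,b)\mapsto(x+h,\ u+ih,\ b-ihA/12).
\]
Choose $h$ with $u+ih\not\equiv0,k_0$, and apply the first case at $x+h$ together with Lemma \ref{lemflow}.

Finally take a solution with $g_{11}g_{12}g_{22}\ne0$, and $A=A_\phi$. Equations \eqref{ub} imply \eqref{data}. By the Boutroux equations, $\im(x\cJ_\bc)$ is bounded on \eqref{dom}. Hence so are the right-hand sides of \eqref{ub}, and $(A_\phi,u,b,\theta)$ stays in a compact subset of the domain of $\cF$. This proves Theorem \ref{thmA}.

Eliminating $b$ from \eqref{ub} by Legendre's relations \eqref{leg} gives $u\equiv i(x-x_0)$ modulo periods. This yields the upper bound in Corollary \ref{corA}. Suppose that the lower bound fails, and put $y_0=\cP(i(x-x_0))$. Then there are discs of a fixed smaller radius, tending to $\infty$, on which $y_0^{\pm1}$ are bounded and $y-y_0=o(1/x)$. By Cauchy's estimates the same bound holds for two derivatives on the discs of half the radius. Subtracting $y_0''=(y_0')^2/y_0-2y_0^2+1/y_0$ from \eqref{P} gives $y_0'-3a=o(1)$ on these discs. By periodicity and compactness $y_0'$ would be constant, which is absurd. \qed

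\subsection{Proof of Theorem \ref{thmB}}
From $\nu=ixq\kappa'(q)$ we obtain
\begin{equation}\label{dTh}
d\Theta=i\kappa\,dx+\log N\,d\nu-ia\,d\log c .
\end{equation}
Define $\cF^0(P,Q;x)$ as the value at $x$ of the solution with the data \eqref{gam}. It is unique by Proposition \ref{propuniq}. On $\Delta_r\times I_0$ it exists and is a symbol by Proposition \ref{propnode}.

Let $q_0<r^2/2$ be small and $|PQ|\le q_0$. Then there is $h$ with $(Pe^{-i\kappa h},Qe^{i\kappa h})\in\Delta_r$. Define $q^h$ by $(x+h)J(q^h)=xJ(q)$, let $N^h,\Theta^h$ be the values of $N,\Theta$ at $(q^h,x+h)$, and put
\[
P^h=P\,(N/N^h)^{1/2}e^{\Theta-\Theta^h},\qquad Q^h=Q\,(N/N^h)^{1/2}e^{\Theta^h-\Theta}.
\]
Then $P^hQ^h=q^h$, and $(P^h,Q^h;x+h)$ gives the same data \eqref{gam} as $(P,Q;x)$. By (S1) and \eqref{dTh}, $(P^h,Q^h)$ is a symbol with leading term $(Pe^{-i\kappa h},Qe^{i\kappa h})$. Proposition \ref{propnode} at $x+h$ and Lemma \ref{lemflow} show that $\cF^0$ is a symbol with the stated leading term. Assertion (1) follows by compactness.

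For (2), let $\varepsilon>0$ be small and $|\theta|\le\varepsilon$. Suppose first that $X_+\ne0$. List, in the order of their real parts, the values $\nu$ of $(i/2\pi)\log X$ which satisfy $|\nu|\le\varepsilon|x|$ and are not negative integers. For each of them put $q_\nu=J^{-1}(\nu/x)$, so that $|q_\nu|\le q_0$. Define $P_\nu\ne0$ by the second equation of \eqref{gam}, and put $Q_\nu=q_\nu/P_\nu$. The third equation then follows from \eqref{XX}. By \eqref{dTh},
\[
\frac{P_{\nu+1}}{P_\nu}=\frac{\nu+1}{N}(1+O(1/x)),\qquad\text{that is,}\qquad P_\nu Q_{\nu+1}=1+O(1/x).
\]
For the last member of the list, $\nu=\varepsilon|x|+O(1)$, Stirling's formula gives
\[
\log|P_\nu|=\re(\nu\log q_\nu-i\kappa x)+O(1)\le\varepsilon|x|(\log\varepsilon+C)+O(1),
\]
with $C$ independent of $\varepsilon$ and of the solution. Fix $\varepsilon<e^{-C}$ and put $\theta_0=\varepsilon$. Then $|P_\nu|\le1$ for this member when $x$ is large.

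Take the first member $\nu$ with $|P_\nu|\le1$. If it has a predecessor, then $|P_{\nu-1}|>1$ and so $|Q_\nu|\le2$. If not, either $\nu=0$ and $Q_\nu=0$, or $\nu=-\varepsilon|x|+O(1)$. In the latter case the third equation of \eqref{gam} gives $\log|Q_\nu|=\re(-\nu\log q_\nu+i\kappa x)+O(1)<0$ in the same way.

If $X_+=0\ne X_-$, exchange the roles of $P$ and $Q$ and reverse the order. If $X_+=X_-=0$, take $P=Q=0$. \qed

\subsection{Proof of Theorem \ref{thmC}}
If $g_{21}=0$, then $X=1$ and $X_-=0$. So \eqref{gam} has a solution with $Q=0$ and $P=O(x^{-1/2}e^{-i\kappa_0x})$. By Theorem \ref{thmB}(1), formula \eqref{exB} holds for $-\pi/2\le\theta\le0$, and $y,v=z_0+O(x^{-1/2})$ there. If $g_{12}=0$, the same holds with $P=0$ for $0\le\theta\le\pi/2$. By Proposition \ref{proprot}, a solution as in (1) is brought to the first case by $l$ rotations, and to the second by $3-l$ inverse rotations. The two resulting quadrants make up the stated half-plane. This proves (1), and shows that \eqref{exB} applies in this half-plane.

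For (2) it suffices, by rotation, to cover $|\theta|\le\theta_0$ and $\theta_0\le\theta\le\pi/3-\theta_0$. The first sector is covered by Theorem \ref{thmB} if $g_{11}g_{22}\ne0$, and the second by Theorem \ref{thmA} if $g_{11}g_{12}g_{22}\ne0$. If the relevant product vanishes, the sector lies in a half-plane of (1). \qed

\section{Periods and the modulus $A_\phi$}\label{sc8}

Formula \eqref{JJ} for $\cJ_\bc$ follows from the identity
\begin{equation}\label{red}
\frac{w\,dz}{z^2}=-d\Bigl(\frac wz\Bigr)+(6z-A)\frac{dz}{w},
\end{equation}
and differentiation under the integral gives $d\cJ_\bc/dA=-\omega_\bc/2$.

\begin{lem}\label{lemper}
For $A\in D$ we have $\cP(k_j)=0$ and $\wp'(k_j)=-1$, and \eqref{par} parametrises the level set of $A$. The periods $\omega_\ba,\omega_\bb$ form a basis with $\im(\omega_\bb/\omega_\ba)>0$, and
\begin{equation}\label{leg}
\eta_\ba\omega_\bb-\eta_\bb\omega_\ba=2\pi i,\qquad\omega_\ba\cJ_\bb-\omega_\bb\cJ_\ba=12\pi i .
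\end{equation}
\end{lem}

\begin{proof}
The first assertion is the inversion of the integral defining $k_j$, since $w_j=1$ at $z=0$. The map $(y,v)\mapsto(y,1-2y^2v)$ identifies the level set with the curve \eqref{curve} minus the points $\infty$ and $(0,-1)$. The elliptic function $v=(1-\wp'(u))/(2\cP(u)^2)$ has its only pole at $k_0$, with principal part $(u-k_0)^{-2}$, and vanishes at $u=0$. So it equals $\cP(u-k_0)$.

At $A=0$ each sector between two of the rays contains one root $e$ of $4z^3+1$. Deforming both rays onto the radial half-line through $e$ shows that the difference of the two integrals is $\pm2\int_e^\infty dz/w$. Any two of these three periods form a basis. Moreover $k_j=\rho^jk_0$ at $A=0$, so $\omega_\bb/\omega_\ba=\rho$. These properties of the basis persist on $D$ by continuity. The first equality in \eqref{leg} is Legendre's relation \cite{WW}, and the second follows by \eqref{JJ}.
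\end{proof}

\begin{lem}\label{lemB}
For $0<\phi<\pi/3$ we have $A_\phi\in\Sigma\subset D$.
\end{lem}

\begin{proof}
Suppose that $A_\phi$ is real. The periods of $w\,dz/z^2$ then form a set which is invariant under conjugation, lies in $e^{-i\phi}\R$, and is non-zero by Legendre's relation. This forces $\phi\in(\pi/2)\Z$. If $A_\phi\in\rho^{-1}\R$, the substitution $z\mapsto\rho^{-1}z$ gives $\phi+2\pi/3\in(\pi/2)\Z$ in the same way. Neither is possible. So the arc $A_\phi$ lies in one of the four sectors bounded by the lines $\R$ and $\rho^{-1}\R$. Only $\Sigma$ has both $A_0$ and $\rho^{-1}A_0$ on its boundary.
\end{proof}

\begin{lem}\label{lemT}
Let $A\in D$ be close to $A_0$, and put $\tau=\omega_\bb/\omega_\ba$ and $q=e^{2\pi i\tau}$. Then $\re\tau=-1/2$ for real $A$, and
\[
A=A(q),\qquad\frac{2\pi i}{\omega_\ba}=\kappa(q),\qquad\kappa k_{\pm1}=\log c(q)\pm\pi i,\qquad\cJ_\ba=-12\pi iq\kappa'(q).
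\]
\end{lem}

\begin{proof}
For $0\le A<A_0$ we have $k_0>0$ and $k_{-1}=\overline{k_1}$. So $\omega_\ba$ is purely imaginary, with positive imaginary part as at $A=0$, and
\[
\tau=-\tfrac12+i(k_0-\re k_1)/|\omega_\ba| .
\]
As $A\to A_0$ we have $k_0\to+\infty$, while $k_{\pm1}$ are holomorphic at $A_0$. Hence $q\to0$. With $\kappa=2\pi i/\omega_\ba>0$, the classical formulas $g_2=\kappa^4E_4/12$ and $g_3=-\kappa^6E_6/216$ give \eqref{kappa}. Since $A(q)=A_0(1+144q+\cdots)$ is invertible, these identities extend to a slit disc around $A_0$.

Define $\log c=\kappa(k_1+k_{-1})/2$. It is holomorphic in $q$ and real at $q=0$, and $\kappa k_{\pm1}=\log c\pm\pi i$. The equation $\cP(-k_1)=0$ says that $\cT(-c,-q/c)=0$. At $q=0$ it reads $c^2-4c+1=0$, and $\wp'(-k_1)=1$ then reads $\sqrt3(1-c)=1+c$. Thus $c(0)=2-\sqrt3$.

Finally, \eqref{leg} gives $\cJ_\bb=\tau\cJ_\ba+6\kappa$. Since $d\cJ_\bb=\tau\,d\cJ_\ba$, we obtain $\cJ_\ba\,d\tau+6\,d\kappa=0$, which is the last formula.
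\end{proof}

\end{document}
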